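\documentclass[11pt]{article}
\usepackage[textwidth=6.2in,textheight=8.5in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ee}{\mathrm{e}}

\title{Chromatic roots of series-parallel, planar and other sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}

\begin{abstract}
The chromatic roots of a graph $G$ are the complex zeros of its chromatic
polynomial, and $\rho(G)$ denotes their largest modulus. Sokal proved that
$\rho(G)=O(\Delta)$ for graphs of maximum degree $\Delta$. Brown, Hickman,
Sokal and Wagner conjectured in 2000 that $\rho(G)=O(\Delta/\log\Delta)$
when $G$ is series-parallel.

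We prove this conjecture with the optimal leading constant, and extend it to
every class of bounded degeneracy. In particular, over series-parallel
graphs, and also over planar graphs, of maximum degree at most $\Delta$,
\[
 \sup_G\rho(G)=(1+o(1))\frac{\Delta}{\log\Delta}.
\]
By the same method, the supremum is $\Theta(k^2/\log k)$ over all graphs in
which any two vertices are joined by at most $k$ internally disjoint paths.
\end{abstract}

\section{Introduction}\label{sec:main}

Graphs in this paper are finite and simple, and logarithms are natural.
The number of proper $q$-colourings of a graph $G=(V,E)$ is given by its
\emph{chromatic polynomial}
\begin{equation}\label{eq:whitney}
 P(G,q)=\sum_{A\subseteq E}(-1)^{|A|}q^{c(A)},
\end{equation}
where $c(A)$ is the number of components of $(V,A)$~\cite{Whitney}.
Its complex zeros are the \emph{chromatic roots} of $G$. Let $\rho(G)$ be
their largest modulus, and let $\rho(\mathcal G)=\sup_{G\in\mathcal G}\rho(G)$
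when $\mathcal G$ is a class of graphs.

Sokal~\cite{Sokal} proved that $\rho(G)\le7.97\Delta$ if $G$ has maximum
degree at most $\Delta$. The constant was lowered to $6.91$ by Fern\'andez
and Procacci~\cite{FP}, to $5.94$ by Jenssen, Patel and Regts~\cite{JPR},
and to $4.25$ by Bencs and Regts~\cite{BR}. Linear growth cannot be avoided
in general, because $\Delta$ is a chromatic root of $K_{\Delta+1}$.

Even very sparse graphs have large chromatic roots. A \emph{generalized
theta graph} consists of internally disjoint paths between two vertices.
Brown, Hickman, Sokal and Wagner~\cite{BHSW} showed that such graphs satisfy
$\rho(G)\le(1+o(1))\Delta/\log\Delta$, and that
\begin{equation}\label{eq:K2}
 \rho(K_{2,\Delta})=(1+o(1))\frac{\Delta}{\log\Delta}.
\end{equation}
They conjectured~\cite[Conjecture~6.1]{BHSW} that, for a universal constant
$C$, the chromatic roots of every series-parallel graph of maximum degree
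$\Delta$ satisfy $|q-1|\le C\Delta/\log\Delta$. For these graphs, Royle and
Sokal~\cite{RS} obtained the linear bound $|q-1|<(\Delta-1)/\log2$.

Our main result proves the conjecture and shows that $K_{2,\Delta}$ is
asymptotically extremal. A graph is \emph{$d$-degenerate} if each of its
nonempty subgraphs has a vertex of degree at most $d$. Series-parallel
graphs are $2$-degenerate, and planar graphs are $5$-degenerate.

\begin{theorem}\label{thm:main}
Fix $d\ge2$, and let $\mathcal G$ be a class of $d$-degenerate graphs that
contains every $K_{2,t}$, such as the class of series-parallel graphs or of
planar graphs. Let $\mathcal G_\Delta$ consist of its members of maximum
degree at most $\Delta$. Then, as $\Delta\to\infty$,
\[
 \rho(\mathcal G_\Delta)=(1+o(1))\frac{\Delta}{\log\Delta}.
\]
\end{theorem}

The upper bound holds in a sharper form, where the degeneracy may grow
with $\Delta$.

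\begin{theorem}\label{thm:precise}
For every $0<\varepsilon<1$ there is $\Delta_0$ with the following property.
If $\Delta\ge\Delta_0$ and $1\le d\le\Delta^{\varepsilon/40}$, then every
$d$-degenerate graph $G$ of maximum degree at most $\Delta$ satisfies
\[
 \rho(G)\le(1-\varepsilon)^{-3}\frac{\Delta}{\log\Delta}.
\]
\end{theorem}

Together with \eqref{eq:K2}, this gives Theorem~\ref{thm:main}. It also
gives the conjecture for every $\Delta\ge2$, since maximum degrees below
$\Delta_0$ are covered by the bound for $\Delta_0$.
Table~\ref{tab:bounds} sets the result beside the bounds quoted above.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Class & Earlier upper bound & Theorem~\ref{thm:main}\\
\midrule
Series-parallel & $1+(\Delta-1)/\log2$ \ \cite{RS} & $(1+o(1))\Delta/\log\Delta$\\
Planar & $4.25\Delta$ \ \cite{BR} & $(1+o(1))\Delta/\log\Delta$\\
\bottomrule
\end{tabular}
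\caption{Bounds on $\rho(G)$ for graphs of maximum degree at most $\Delta$.}
\label{tab:bounds}
\end{table}

The example $K_{2,\Delta}$ also suggests bounding $\rho(G)$ by the number of
disjoint paths between two vertices. Following remarks of Shrock and Tsai,
Sokal conjectured a linear bound in terms of the largest number of
\emph{edge}-disjoint paths; see~\cite{Sokal,JS}. Royle and
Sokal~\cite{RS} proved this for series-parallel graphs. We find the order of
growth for \emph{vertex}-disjoint paths, and it is not linear. Let
$\mathcal P_k$ be the class of graphs in which any two vertices are joined
by at most $k$ internally disjoint paths. The degrees in this class are
unbounded.

\begin{theorem}\label{thm:paths}
We have $\rho(\mathcal P_k)=\Theta(k^2/\log k)$.
\end{theorem}

Our upper bounds adapt a method of Zhou~\cite{Zhou} for degree-truncated
DP-colouring of $\{K_4,K_{2,t}\}$-minor-free graphs, which builds on work of
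Lo, Wang, Zhou and Zhu~\cite{LWZZ}. There, vertices of degree two are
deleted one at a time, and each leaves a generalized constraint on its
neighbours. The constraints carry weights that are controlled by path
multiplicities, and a threshold isolates the few colours that conflict with
many others. We delete vertices of any degree, and our constraints are
elements of a normed algebra, so that $q$ may be complex. Weights on pairs
of vertices again control the induction. The logarithmic saving comes from a
threshold that isolates the few vertices having many two-edge paths to a
given set. We use the method of~\cite{Zhou}, but none of its theorems.

The initial constraints come from splitting subgraphs into blocks, as in
Mayer's virial expansion. Jackson and Sokal~\cite{JS} proposed this
splitting as an approach to chromatic roots, and pointed out that the
interaction between blocks remained to be controlled. The deletion argument
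provides this control.

\section{A nearly quadratic lower bound}\label{sec:lower}

The lower bound in Theorem~\ref{thm:main} is \eqref{eq:K2}, so only
Theorem~\ref{thm:paths} needs a construction. For $s\ge2$, take $s$
\emph{core vertices}, and join each pair of them by $s$ two-edge paths with
new internal vertices. Call this graph $G_s$. Two core vertices are
separated by their $s$ common neighbours together with the other $s-2$ core
vertices. All other vertices have degree two. Hence $G_s\in\mathcal P_{2s}$.

\begin{theorem}\label{thm:lower}
For all large $s$, we have
$\rho(G_s)>\frac19\lfloor s^2/(32\log s)\rfloor$. Consequently,
$\rho(\mathcal P_k)=\Omega(k^2/\log k)$.
\end{theorem}

\begin{proof}
Put $q=\lfloor s^2/(32\log s)\rfloor\ge5$ and $R=q/9$, and suppose that
$\rho(G_s)\le R$. With $N=s\binom s2$, the graph has $N+s$ vertices and $2N$
edges. Let $F(t)=t^{N+s}P(G_s,1/t)=1-2Nt+\cdots$. By the broken circuit
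theorem~\cite{Whitney}, the coefficient of $t^i$ has modulus at most
$\binom{2N}{i}$. Thus $|F(t)|\le\ee^{2N|t|}$.

On the disc $|t|<1/R$, the polynomial $F$ has an analytic logarithm
$\sum_{i\ge1}f_it^i$, whose real part is at most $2N/R$.
Carath\'eodory's coefficient inequality gives $|f_i|\le2(2N/R)R^i$. Since
$f_1=-2N$,
\[
 \log|F(1/q)|\le-\frac{2N}{q}+\frac{4N}{q}\sum_{i\ge1}9^{-i}=-\frac{3N}{2q}.
\]
On the other hand, $q(q-1)^N$ proper colourings give all core vertices the
same colour, so
\[
 \log F(1/q)\ge-s\log q+N\log(1-1/q)\ge-s\log q-\frac{5N}{4q}.
\]
Therefore $q\log q\ge N/(4s)\ge s^2/16$, contrary to the choice of $q$.
\end{proof}

\section{A sublinear upper bound}\label{sec:upper}

This section proves Theorem~\ref{thm:precise}. We first give a criterion
that applies to every graph $G=(V,E)$.

A graph is \emph{nonseparable} if it is $K_2$ or is $2$-connected. For
$S\subseteq V$ with $|S|\ge2$, put
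\[
 b(S)=\sum_{\substack{A\subseteq E(G[S])\\ (S,A)\text{ nonseparable}}}(-1)^{|A|}.
\]
In a rooted tree, each vertex counts as its own ancestor and descendant. An
edge \emph{ties} a vertex $v$ of depth at least two if it joins a descendant
of $v$ to a proper ancestor of the parent of $v$. A rooted subtree of $G$ is
\emph{tied} if its root has exactly one child and every vertex of depth at
least two is tied by an edge of $G$. The next lemma is an analogue for blocks
of Penrose's tree-graph inequality. It uses the depth-first search partition
of connected graphs; see Gessel and Sagan~\cite{GS}.

\begin{lemma}\label{lem:trees}
For every $x\in S$, the number of tied trees with root $x$ and vertex set
$S$ is at least $|b(S)|$.
\end{lemma}

\begin{proof}
Number the vertices. On a connected graph $(S,A)$, run depth-first search
from $x$, always preferring the unvisited neighbour with the least number.
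It produces a given tree $T$ exactly when
$E(T)\subseteq A\subseteq E(T)\cup B_T$. Here $B_T$ consists of the edges
$au$ of $G[S]$ such that $a$ is a proper ancestor of $u$, and $u$ has a
greater number than the child of $a$ on the path to $u$. By the cut-vertex
criterion for depth-first search~\cite{Tarjan}, such a graph $(S,A)$ is
nonseparable exactly when $x$ has one child and every vertex of depth at
least two is tied by an edge of $A\cap B_T$. So only tied trees contribute
to $b(S)$.

Fix a tied tree $T$. For $B\subseteq B_T$ and a set $U$ of vertices of depth
at least two, let $\chi(B,U)$ be the sum of $(-1)^{|B'|}$ over all
$B'\subseteq B$ whose edges together tie every vertex of $U$. It suffices to
prove $|\chi(B,U)|\le1$, which we do by induction on $|B|$.

If $U=\varnothing$, the sum is $0$ or $1$. Otherwise let $v$ be a deepest
vertex of $U$. If no edge of $B$ ties $v$, the sum is $0$. If exactly one
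edge $e$ does, then $\chi(B,U)=-\chi(B-e,U')$, where $U'$ consists of the
vertices of $U$ not tied by $e$. Finally, suppose that two edges $e,e'$ tie
$v$. Within $U$, each of them ties exactly the ancestors of $v$ whose depth
is at least some value. So we may assume that $e$ ties every vertex of $U$
tied by $e'$. Adding or removing $e'$ then cancels in pairs the sets $B'$
that contain $e$, and $\chi(B,U)=\chi(B-e,U)$.
\end{proof}

Given $z>0$, assign to distinct vertices $x,y$ the weight
\[
 w(x,y)=2\sum_{S\ni x,y}|b(S)|z^{|S|-1},
\]
and put $w(x,x)=0$. We will delete the vertices in increasing order, for
some linear ordering $<$ of $V$. Weight will then accumulate along the
following sequences.

A sequence $u_0,\ldots,u_s$ of vertices, with $s\ge0$ and repetitions
allowed, is \emph{admissible} if in every stretch of consecutive terms the
largest vertex occurs only once. Its weight is
$\prod_{i=1}^s w(u_{i-1},u_i)$. For $x\ne y$, let $W(x,y)$ be the total
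weight of the admissible sequences from $x$ to $y$ whose internal terms are
smaller than both $x$ and $y$. The function $W$ is symmetric, and splitting
at the largest internal term gives
\begin{equation}\label{eq:recursion}
 W(x,y)=w(x,y)+\sum_{u<\min\{x,y\}}W(x,u)W(u,y).
\end{equation}

\begin{definition}\label{def:valid}
For $z,\delta>0$, an ordering of $V$ is \emph{$(z,\delta)$-valid} if
$\sum_{y>v}W(v,y)\le\delta$ for every $v\in V$.
\end{definition}

\begin{theorem}\label{thm:valid}
If $G$ has a $(z,\delta)$-valid ordering, then
$\rho(G)\le(2\ee^\delta-1)/z$.
\end{theorem}

\begin{proof}
Put $K=2\ee^\delta-1$, and fix $q\in\mathbb C$ with $|q|\ge K/z$. We show
that $P(G,q)\ne0$.

A partition $\pi$ of $V$ has \emph{rank} $r(\pi)=|V|-|\pi|$, and its
\emph{support} is the union of its parts of size at least two. Write
$\pi\vee\tau$ for the finest common coarsening of $\pi$ and $\tau$. Let
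$\mathcal A$ be the complex vector space with a basis element $Y_\pi$ for
each partition, and define
\[
 Y_\pi Y_\tau=\begin{cases}
 Y_{\pi\vee\tau},&r(\pi\vee\tau)=r(\pi)+r(\tau),\\
 0,&\text{otherwise}.
 \end{cases}
\]
Since rank is subadditive, $\mathcal A$ is a commutative associative algebra,
whose unit corresponds to the partition into singletons. This is the graded
M\"obius algebra of the partition lattice; a closely related algebra is used
for hyperforests in~\cite{CSS}. Write $Y_S$ for $Y_\pi$ when $S$ is the only
part of $\pi$ of size at least two. Let $\sigma:\mathcal A\to\mathbb C$ be
the linear map with $\sigma(Y_\pi)=1$ for all $\pi$.

\begin{claim}\label{clm:blocks}
$P(G,q)=q^{|V|}\sigma(\exp\Psi_0)$, where
$\Psi_0=\sum_{|S|\ge2}b(S)q^{1-|S|}Y_S$.
\end{claim}

\begin{proof}
Since $Y_S^2=0$, we have $\exp\Psi_0=\prod_S(1+b(S)q^{1-|S|}Y_S)$. A product
$Y_{S_1}\cdots Y_{S_p}$ is nonzero exactly when the incidence graph between
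$V$ and $S_1,\ldots,S_p$ is a forest. In that case, any nonseparable graphs
on $S_1,\ldots,S_p$ are the blocks of their union. Conversely, every
$A\subseteq E$ arises exactly once in this way, from its blocks, and then
$\sum_i(|S_i|-1)=|V|-c(A)$. The claim now follows from \eqref{eq:whitney}.
\end{proof}

For $f=\sum_\pi a_\pi Y_\pi$, put $\|f\|=\sum_\pi|a_\pi|K^{r(\pi)}$. This
norm is submultiplicative. Let $\|f\|_x$ be the part of the sum in which the
support contains $x$, and let $\|f\|_{xy}$ be the part in which it contains
both $x$ and $y$. The support of a nonzero product of basis elements is the
union of their supports. Therefore
\begin{equation}\label{eq:powers}
\begin{aligned}
 \|f^j\|_x&\le j\|f\|^{j-1}\|f\|_x,\\
 \|f^j\|_{xy}&\le j\|f\|^{j-1}\|f\|_{xy}+j(j-1)\|f\|^{j-2}\|f\|_x\|f\|_y.
\end{aligned}
\end{equation}
A \emph{constraint on $U\subseteq V$} is a linear combination of basis
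elements whose supports are nonempty subsets of $U$.

\begin{claim}\label{clm:delete}
Let $\Psi$ be a constraint on $U$, and let $v\in U$ satisfy
$\|\Psi\|_v\le\delta$. There is a constraint $\Psi'$ on $U\setminus\{v\}$
such that $\sigma(\exp\Psi)=\alpha\,\sigma(\exp\Psi')$ for some
$\alpha\ne0$, and
\[
 \|\Psi'\|_{xy}\le\|\Psi\|_{xy}+2\|\Psi\|_{xv}\|\Psi\|_{vy}
\]
for all distinct $x,y\in U\setminus\{v\}$.
\end{claim}

\begin{proof}
Let $\pi^v$ be obtained from $\pi$ by making $v$ a singleton, and define a
linear map $D$ by $DY_\pi=Y_{\pi^v}$. Then $\sigma\circ D=\sigma$. If $v$ is
outside the support of $\tau$, then $D(Y_\tau Y_\pi)=Y_\tau DY_\pi$. Indeed,
$(\tau\vee\pi)^v=\tau\vee\pi^v$, and making $v$ a singleton lowers the ranks
of $\pi$ and $\tau\vee\pi$ by the same amount.

Let $f$ be the sum of the terms of $\Psi$ whose supports contain $v$, so that
$\|f\|\le\delta$. With $g=D(\exp f-1)$, we obtain
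\[
 \sigma(\exp\Psi)=\sigma\bigl(\exp(\Psi-f)\,(1+g)\bigr).
\]
Every term of $\exp f-1$ has $v$ in its support. So $D$ lowers its rank by
one and does not enlarge its support. Put $\beta=\ee^\delta/K$. By
\eqref{eq:powers},
\[
 \|g\|\le\frac{\ee^\delta-1}{K}=1-\beta,\qquad
 \|g\|_x\le\beta\|f\|_x,\qquad
 \|g\|_{xy}\le\beta\bigl(\|f\|_{xy}+\|f\|_x\|f\|_y\bigr).
\]
Thus the series for $\log(1+g)$ converges, and \eqref{eq:powers} gives
\[
 \|\log(1+g)\|_{xy}
 \le\frac{\|g\|_{xy}}{1-\|g\|}+\frac{\|g\|_x\|g\|_y}{(1-\|g\|)^2}
 \le\|f\|_{xy}+2\|f\|_x\|f\|_y.
\]
Let $a$ be the coefficient of the unit in $\log(1+g)$. Take $\alpha=\ee^a$
and $\Psi'=\Psi-f+\log(1+g)-a$. The required inequality holds because
$\|\Psi-f\|_{xy}+\|f\|_{xy}=\|\Psi\|_{xy}$, $\|f\|_x=\|\Psi\|_{xv}$ and
$\|f\|_y=\|\Psi\|_{vy}$.
\end{proof}

Start with $\Psi_0$ and delete the vertices in increasing order. We maintain
that, when $v$ is the least remaining vertex, the current constraint $\Psi$
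satisfies
\begin{equation}\label{eq:invariant}
 2\|\Psi\|_{xy}\le w(x,y)+\sum_{u<v}W(x,u)W(u,y)
 \qquad(x,y\ge v,\ x\ne y).
\end{equation}
This holds at the start because $K/|q|\le z$. If it holds at $v$, then
\eqref{eq:recursion} gives $2\|\Psi\|_{vy}\le W(v,y)$ for $y>v$. A nonempty
support has at least two vertices, so validity gives
$\|\Psi\|_v\le\sum_{y>v}\|\Psi\|_{vy}\le\delta$. Hence
Claim~\ref{clm:delete} applies, and it yields \eqref{eq:invariant} at the
next vertex. When no vertex remains, the constraint is $0$. As
$\sigma(\exp0)=1$, Claim~\ref{clm:blocks} shows that $P(G,q)\ne0$.
\end{proof}

To estimate the weights, we count trees by exploring them. A
\emph{questionnaire} is a deterministic rule which, given the previous
answers, either stops or asks a yes/no question. It attaches a positive
number to the question, called its \emph{odds}. We use the following form
of Kraft's inequality, as in the percolation method for counting lattice
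animals.

\begin{lemma}\label{lem:kraft}
Suppose that a questionnaire stops on every member of a finite family
$\mathcal T$, and that distinct members give distinct sequences of answers.
For $T\in\mathcal T$, let $p(T)$ be the product of the odds of the questions
answered yes, and let $s(T)$ be the sum of the odds of all questions asked.
Then $\sum_{T\in\mathcal T}p(T)\ee^{-s(T)}\le1$.
\end{lemma}

\begin{proof}
Answer at random, saying yes to a question of odds $a$ with probability
$a/(1+a)$. Since $1+a\le\ee^a$, we obtain exactly the answers of $T$ with
probability at least $p(T)\ee^{-s(T)}$. These events are disjoint.
\end{proof}

Each questionnaire below is described by listing the questions available in
its current state. It asks the first available question, in a fixed order,
that it has not asked before, and it stops when there is none. Questions of
different types count as different.

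\begin{lemma}\label{lem:count}
Fix $0<\varepsilon<1$, and let $z=(1-\varepsilon)^2\log\Delta/\Delta$. If $G$
is $d$-degenerate with $1\le d\le\Delta^{\varepsilon/40}$ and has maximum
degree at most $\Delta$, then
\[
 \sum_{S\ni x,\ |S|\ge3}|S|\,|b(S)|\,z^{|S|-1}=o(1)
\]
as $\Delta\to\infty$, uniformly in $G$ and $x\in V$.
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon/10$, $\omega=(1-\varepsilon)\log\Delta/\Delta$ and
$h=\Delta/\log^2\Delta$, and assume that $\Delta$ is large. In this proof,
$o(n)$ means $n$ times a quantity that tends to zero uniformly as
$\Delta\to\infty$. Orient $G$ so that every out-degree is at most $d$.

For $S\subseteq V$, let $N(S)$ be the set of all vertices with a neighbour
in $S$; it may meet $S$. A vertex is \emph{heavy for $S$} if it has at least
$h$ neighbours in $N(S)$. A pair $(c,v)$ with $c\in S$ and $cv\in E$ is
\emph{cheap for $S$} if $v$ is an out-neighbour of $c$ or is heavy for $S$.
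A cheap pair remains cheap when $S$ grows.

\begin{claim}\label{clm:cheap}
At most $11d^2|S|\log^2\Delta$ pairs are cheap for $S$.
\end{claim}

\begin{proof}
Let $H$ be the set of heavy vertices. Counting the edges of $G[H\cup N(S)]$
gives $h|H|/2\le d(|H|+\Delta|S|)$. Since $h\ge4d$, we have
$|H|\le4d|S|\log^2\Delta$. A cheap pair is an arc with its tail in $S$ or
an ordering of an edge of $G[S\cup H]$. So there are at most
$d|S|+2d(|S|+|H|)$ of them.
\end{proof}

Let $\mathcal T$ be the family of tied trees with root $x$ and at least three
vertices. Consider $T\in\mathcal T$, and let $n=|V(T)|$. We partition
$V(T)\setminus\{x\}$ into paths of $T$, called \emph{pieces}, so that the
vertices covered at each stage, together with $x$, are closed under taking
ancestors. Each piece runs from a vertex $v$, with parent $c$, to a
descendant $u$ of $v$ that has a neighbour $a$ in an earlier piece or equal
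to $x$.

For the first piece, $v$ is the child of $x$. It has a child, which is tied,
so we can take $u\ne v$ and $a=c=x$. For each later piece, choose an
uncovered vertex $v$ whose parent is covered, and let $ua$ be an edge that
ties $v$. A piece is \emph{long} if it has at least two vertices.

For every long piece in which fewer than half of the edges are oriented from
$v$ towards $u$, replace the edge $cv$ of $T$ by $au$. This gives a tree $F$
on $V(T)$, which we also root at $x$. A long piece with $j$ vertices now
contains at least $\lceil(j-1)/2\rceil\ge j/3$ vertices that are
out-neighbours of their parents in $F$. Fix the pieces and $F$ for each $T$.

Our questionnaire maintains the vertex set $S$ of a subtree of $F$, starting
with $S=\{x\}$, and it knows $F[S]$ and $T[S]$. For an edge $cv$ of $G$ with
$c\in S$ and $v\notin S$, the following questions are available.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
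\item If $(c,v)$ is cheap for $S$: is $cv\in E(F)$? The odds are
$\Delta^{-\eta}$.
\item If $(c,v)$ is not cheap: is $cv\in E(F)$, with $v$ in a long piece? The
odds are $\Delta^{-1-\eta}$.
\item If $(c,v)$ is not cheap, $T[S]$ contains an $x$--$c$ path, and $v$ has
a neighbour other than $c$ on this path: is $cv\in E(F)$? The odds are
$\omega$.
\end{enumerate}
After an answer yes, we add $v$ to $S$. We then update $T[S]$ at once by
asking, for each edge of $G[S]$ at $v$:
\begin{enumerate}[label=(\arabic*),leftmargin=*,start=4]
\item Does this edge lie in exactly one of $T$ and $F$? The odds are
$\Delta^{-\eta}$.
\end{enumerate}
Let $n_i$ be the number of questions of type $(i)$ answered yes.

\begin{claim}\label{clm:answers}
The answers determine $T$. Moreover, $n_1+n_2+n_3=n-1$, $n_1\ge1$ and
$n_2,n_4\le2n_1$.
\end{claim}

\begin{proof}
Suppose that the questionnaire stops with $S\ne V(T)$. The first piece not
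contained in $S$ has a vertex $v\notin S$ whose parent $c$ in $F$ lies in
$S$. If this piece is not long, then $c$ is also the parent of $v$ in $T$,
all ancestors of $c$ in $T$ lie in $S$, and $v$ is adjacent to a proper one.
So in every case a question about $(c,v)$ with answer yes is available. It
has not been asked, since $v\notin S$. This is a contradiction. Hence the
answers determine $T$, and $n_1+n_2+n_3=n-1$.

A vertex that is an out-neighbour of its parent in $F$ is added by a
question of type~(1). This accounts for at least a third of every long
piece, so $n_2\le2n_1$. There are between $1$ and $n_1$ long pieces, and each
contributes at most two to $n_4$.
\end{proof}

\begin{claim}\label{clm:odds}
$s(T)\le(1-\varepsilon)n_1\log\Delta+o(n)$.
\end{claim}

\begin{proof}
We ask at most $11d^2n\log^2\Delta$ questions of type~(1), by
Claim~\ref{clm:cheap} applied to $V(T)$. We ask at most $\Delta n$ of
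type~(2) and at most $dn$ of type~(4). Since $d^2\le\Delta^{\eta/2}$, their
odds sum to $o(n)$.

In a question of type~(3) about $(c,v)$, the vertex $c$ is not a neighbour of
$v$ of least depth in $T$. So there are at most $\xi(V(T))$ such questions,
where
\[
 \xi(S)=\sum_{v\in N(S)}\bigl(|N(v)\cap S|-1\bigr).
\]
We have $\xi(\{x\})=0$, and adding a vertex $u$ to $S$ increases $\xi$ by
$|N(u)\cap N(S)|$. This is always at most $\Delta$. It is less than $h$ if
$u$ is added by a question of type (2) or~(3), because $u$ is then not
heavy. Thus the odds of type~(3) sum to at most $\omega(\Delta n_1+hn)$, and
$\omega h\le1/\log\Delta$.
\end{proof}

Claims~\ref{clm:answers} and~\ref{clm:odds}, together with
$\Delta^{-1}\ge\Delta^{-\eta}\omega$, give
\begin{align*}
 p(T)\ee^{-s(T)}
 &\ge\ee^{-o(n)}\Delta^{\varepsilon n_1-\eta(n_1+n_2+n_4)}
      \Delta^{-n_1-n_2}\omega^{n_3}\\
 &\ge\ee^{-o(n)}\Delta^{(\varepsilon-8\eta)n_1}\omega^{n-1}
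 \ge\ee^{-o(n)}\Delta^{\eta}\omega^{n-1}.
\end{align*}
As $z=(1-\varepsilon)\omega$, it follows that
$nz^{n-1}\le C_\varepsilon\Delta^{-\eta}p(T)\ee^{-s(T)}$ for large $\Delta$,
where $C_\varepsilon$ depends only on $\varepsilon$. By
Lemmas~\ref{lem:trees} and~\ref{lem:kraft}, the sum in the statement is at
most $C_\varepsilon\Delta^{-\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Take $z$ as in Lemma~\ref{lem:count}, and choose $0<\delta\le1$ with
$2\ee^\delta-1\le(1-\varepsilon)^{-1}$. Regard $w$ as a symmetric matrix.
Then $w=2zA+w'$, where $A$ is the adjacency matrix of $G$ and $w'$ comes from
the sets of size at least three. The matrix $w'$ is symmetric and
nonnegative, and its row sums are $o(1)$ by Lemma~\ref{lem:count}. So its
operator norm is $o(1)$. Orient $G$ with out-degrees at most $d$. For a real
unit vector $(t_u)$, the Cauchy--Schwarz inequality gives
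$|\sum_{u\to v}t_ut_v|\le\sqrt{d\Delta}$, which is the familiar bound
$2\sqrt{d\Delta}$ on the norm of $A$. Since $z\sqrt{d\Delta}=o(1)$, the norm
of $w$ is at most $\delta/2$ for large $\Delta$.

Hence the matrix $M=\sum_{i\ge1}w^i$ has norm at most $\delta$. Every nonempty
$U\subseteq V$ satisfies $\sum_{v,y\in U}M(v,y)\le\delta|U|$, so it contains a
vertex $v$ with $\sum_{y\in U}M(v,y)\le\delta$. Starting from $U=V$, remove
such vertices one at a time, and order $V$ by time of removal. The entry
$M(v,y)$ is the total weight of all sequences from $v$ to $y\ne v$, so
$W(v,y)\le M(v,y)$. The ordering is therefore $(z,\delta)$-valid, and
Theorem~\ref{thm:valid} gives
$\rho(G)\le(1-\varepsilon)^{-3}\Delta/\log\Delta$.
\end{proof}

\section{A nearly quadratic upper bound}\label{sec:paths}

We now match Theorem~\ref{thm:lower}, which will complete the proof of
Theorem~\ref{thm:paths}.

\begin{theorem}\label{thm:upper}
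There is a constant $C$ such that $\rho(G)\le Ck^2/\log k$ for every $k\ge2$
and every $G\in\mathcal P_k$.
\end{theorem}

The matrix $w$ can now have arbitrarily large norm, so we choose the ordering
first. Write $e(T)$ for the number of edges of a tree $T$. Given an ordering
of $V$, a path with at least one edge is \emph{ascending} if its last vertex
is its largest. The ordering is \emph{$m$-sparse} if, for every $\ell\ge1$,
at most $m^\ell$ ascending paths with $\ell$ edges start at any vertex. The
first half of the next proof is a variant of Wei{\ss}auer's bound on
admissibility~\cite{Weissauer}.

\begin{lemma}\label{lem:order}
Every $G\in\mathcal P_k$ has an $8k$-sparse ordering.
\end{lemma}

\begin{proof}
For distinct $x,y$, Menger's theorem gives a set
$X_{xy}\subseteq V\setminus\{x,y\}$ that meets every $x$--$y$ path other than
the edge $xy$. It has size at most $k$, and at most $k-1$ if $xy\in E$. Write
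$\partial A$ for the set of vertices outside $A$ with a neighbour in $A$.

Let $U\subseteq V$ be nonempty. Among the sets $A$ that meet $U$ and satisfy
$|\partial A|\le2k$, choose one with $|A\cap U|$ minimum; the set $V$ is a
candidate. Suppose that $A\cap U$ contains distinct vertices $x,y$. Let $A_1$
be the vertex set of the component of $G-xy-X_{xy}$ containing $x$, and let
$A_2=V\setminus(A_1\cup X_{xy})$. Then $|\partial A_i|\le k$ for $i=1,2$, and
$|A_i\cap\partial A|\le k$ for some $i$. Since
$\partial(A\cap A_i)\subseteq\partial A_i\cup(A_i\cap\partial A)$, the set
$A\cap A_i$ contradicts the choice of $A$. So $A\cap U$ is a single vertex
$v$, and we put $X_v=\partial A$. Starting from $U=V$, remove such vertices
one at a time, and order $V$ by time of removal. Then $v\notin X_v$,
$|X_v|\le2k$, and $X_v$ meets every path from $v$ to a larger vertex.

Give a path with $\ell$ edges the value $\theta^\ell$, where $\theta=1/(8k)$.
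By induction on $L$, the $x$--$y$ paths with at most $L$ edges have total
value at most $2\theta$: splitting at a vertex of $X_{xy}$ gives the bound
$\theta+k(2\theta)^2\le2\theta$. By a second induction, the ascending paths
from $v$ with at most $L$ edges have total value at most $1$. Indeed, split
such a path at a vertex of $X_v$. The second part is trivial or ascending, so
the total is at most $2k\cdot2\theta\cdot(1+1)=1$.
\end{proof}

Call a subtree $T$ of $G$ \emph{solid} if $G[V(T)]$ is nonseparable.

\begin{lemma}\label{lem:solid}
There is a constant $c_0>0$ with the following property. If $G$ has an
$m$-sparse ordering with $m\ge2$, and $Q$ is a path with $\ell\ge1$ edges,
then
\[
 \sum_{T\supseteq Q,\ T\text{ solid}}
 \left(\frac{c_0\log m}{m^2}\right)^{e(T)}\le(32m)^{-\ell}.
\]
\end{lemma}

\begin{proof}
All implicit constants are absolute. Put $\omega=\log m/(32m^2)$. Let
$\mu_a(b)$ be the number of ascending two-edge paths from $a$ to $b$, and
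write $\mu_a(Z)=\sum_{b\in Z}\mu_a(b)$. Thus $\mu_a(V)\le m^2$. For
$S\subseteq V$, let $d_S(v)$ be the number of neighbours of $v$ in $S$, and
put
\[
 Z(S)=S\cup\Bigl\{b:\sum_{a\in S}\mu_a(b)\ge m^{3/2}\Bigr\}.
\]
Then $|Z(S)|\le2m^{1/2}|S|$. In this proof, a pair $(c,v)$ with $c\in S$ and
$cv\in E$ is \emph{cheap for $S$} if $v>c$, or $v\in Z(S)$, or both
$d_S(v)\ge2$ and $\mu_v(Z(S))\ge4m^{7/4}$. Again, a cheap pair remains cheap
when $S$ grows.

\begin{claim}\label{clm:cheap2}
There are $O(m^{7/4}|S|)$ cheap pairs for $S$.
\end{claim}

\begin{proof}
Write $Z=Z(S)$. A pair of the first or second kind is an edge whose smaller
end lies in $Z$, so there are at most $2m|Z|$ such pairs.

Let $v$ satisfy the third condition. We count the paths $cvub$ in which
$c\in S$, $b\in Z$ and $vub$ is ascending. For a given $c$, at most $m$ of
the paths $vub$ have $u=c$, and $\mu_v(c)$ have $b=c$. The count is therefore
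at least
\[
 (d_S(v)-1)\mu_v(Z)-d_S(v)m\ge d_S(v)m^{7/4}.
\]
Each path $cvub$ is ascending in one direction and has both ends in $Z$. So
the counts sum to at most $2m^3|Z|$, and the numbers $d_S(v)$ sum to at most
$4m^{7/4}|S|$.
\end{proof}

Let $T\supseteq Q$ be solid, with $n$ vertices. Our questionnaire maintains
the vertex set $S$ of a known subtree of $T$, starting with $Q$. Each
question asks whether a given set of edges lies in $T$. If so, these edges
are added to the subtree. The available sets are as follows.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item An edge $cv$ with $c\in S$ and $v\notin S$, where $(c,v)$ is cheap. The
odds are $m^{-7/4}$.
\item An edge $cv$ with $c\in S$, $v\notin S$ and $d_S(v)\ge2$, where $(c,v)$
is not cheap. The odds are $\omega$.
\item For an ascending path $J$ that starts in $S$ and has no internal vertex
in $S$: the set $E(J)$, if $J$ ends outside $S$; or $E(J)$ with any one edge
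omitted, if $J$ ends in $S$ and $e(J)\ge3$. The odds are $(4m)^{-e(J)}$.
\end{enumerate}

\begin{claim}\label{clm:answers2}
The answers determine $T$.
\end{claim}

\begin{proof}
Suppose that $S\ne V(T)$. Each component of $T-E(T[S])$ contains exactly one
vertex of $S$. Choose a component $T_a$ with an edge, and let $a$ be its
vertex in $S$. Since $G[V(T)]-a$ is connected and $|S|\ge2$, some edge $e$
joins $T_a-a$ to another component, whose vertex in $S$ we call $b$. This
gives an $a$--$b$ path $J$ with at least two edges and no internal vertex in
$S$, such that $J-e\subseteq T$.

If $e(J)=2$, its first edge gives a question of type (1) or~(2). If
$e(J)\ge3$ and its largest vertex is an end, then $E(J)-e$ gives a question
of type~(3). Otherwise its largest vertex splits it into two ascending paths,
and the one avoiding $e$ gives a question of type~(3). In each case the
answer is yes and adds a vertex to $S$, so the question has not been asked.
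Hence the questionnaire stops only when all of $T$ is known.
\end{proof}

Let $B$ be the set of vertices added by questions of type~(2), and put
$r=n-|B|$.

\begin{claim}\label{clm:odds2}
$s(T)\le\frac18r\log m+O(n)$.
\end{claim}

\begin{proof}
The odds of type~(1) sum to $O(n)$ by Claim~\ref{clm:cheap2}. Those of
type~(3) sum to at most $n\sum_{i\ge1}(i+1)4^{-i}\le n$. In a question of
type~(2) we have $v<c$, so $cv$ lies on an ascending two-edge path with both
ends in $V(T)$. There are therefore at most $2\Sigma$ such questions, where
$\Sigma=\sum_{a,b\in V(T)}\mu_a(b)$.

The terms of $\Sigma$ with $a\notin B$ sum to at most $m^2r$. For $a\in B$,
let $S_a$ be the set $S$ just before $a$ is added. The pair that added $a$
was not cheap, so the terms with this $a$ and with $b\in Z(S_a)$ sum to less
than $4m^{7/4}$.

For the remaining terms, fix $b$ and consider the vertices
$a\in B\setminus\{b\}$ with $b\notin Z(S_a)$. By the definition of $Z$, all
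but the last of them to be added contribute less than $m^{3/2}$ in total. The
last contributes at most $m^2$. If $b\in B$, then all these vertices lie in
$S_b$, and $b\notin Z(S_b)$, so their whole contribution is less than
$m^{3/2}$. Altogether $\Sigma\le2m^2r+5m^{7/4}n$, and multiplying by
$2\omega$ proves the claim.
\end{proof}

A question of type~(3) answered yes adds at least $2e(J)/3$ vertices. Hence
$p(T)\ge\omega^{|B|}(m^{-7/4}/8)^{r-\ell-1}$. Since $m^{-15/8}\ge\omega$ and
$n\le2e(T)$, Claim~\ref{clm:odds2} gives
\[
 p(T)\ee^{-s(T)}\ge C_1^{-e(T)}\omega^{e(T)-\ell}m^{-(\ell+1)/8}
\]
for an absolute constant $C_1$. By Lemma~\ref{lem:kraft},
$\sum_T(\omega/C_1)^{e(T)}\le(\omega m^{1/4})^\ell\le(32m)^{-\ell}$. So we
may take $c_0=1/(32C_1)$.
\end{proof}

\begin{lemma}\label{lem:sparse-valid}
For $m\ge2$ and $z=c_0\log m/(32m^2)$, every $m$-sparse ordering is
$(z,1/2)$-valid.
\end{lemma}

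\begin{proof}
Replace $w(x,y)$, for $x\ne y$, by the sum of $2z^{e(T)}$ over all solid
trees containing $x$ and $y$. By Lemma~\ref{lem:trees}, no weight decreases.
We prove $\sum_{y>v}W(v,y)\le1/2$ for the new weights, by induction on $v$.
The induction hypothesis has two consequences for $a,b<v$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The admissible sequences that start at $a$, end with their largest
term, and have all other terms below $v$ have total weight at most $2$. To
see this, cut them at their successive maxima. Those with $i$ parts have
total weight at most $2^{-i}$.
\item The admissible sequences from $a$ to $b$ with all terms below $v$ have
total weight at most $4$. This follows from (a) by cutting at the largest
term.
\end{enumerate}

Expanding the weights expresses $\sum_{y>v}W(v,y)$ as a sum over
\emph{routes} $u_0,T_1,u_1,\ldots,T_s,u_s$, each of weight
$\prod_i2z^{e(T_i)}$. Here $u_0,\ldots,u_s$ is admissible, $u_0=v<u_s$, the
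internal terms are below $v$, and $T_i$ is a solid tree containing $u_{i-1}$
and $u_i$. For each route, choose a shortest subsequence $R_1,\ldots,R_p$ of
its trees such that $R_1$ contains $v$, consecutive trees intersect, and
$R_p$ has a vertex above $v$. Call it the \emph{chain} of the route. By
minimality, nonconsecutive trees of the chain are disjoint, only $R_1$
contains $v$, and only $R_p$ has a vertex above $v$.

Fix a chain. The two terms next to $R_j$ in the route can be chosen in at
most $4^{e(R_j)}$ ways. The rest of the route falls into $p+1$ stretches,
possibly trivial. By (a), summing over the first stretch gives a factor of at
most $2$, and so does summing over the last. By (b), each other stretch gives
a factor of at most $4$. So the routes with this chain have total weight at
most
\[
 4^p\prod_{j=1}^p2(4z)^{e(R_j)}\le\prod_{j=1}^p(32z)^{e(R_j)}.
\]

Starting at $v$, follow a path in $R_1$ until it first meets $R_2$, then a
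path in $R_2$ until it first meets $R_3$, and so on. In $R_p$, follow a path
until it first meets a vertex above $v$. By the properties of the chain, we
obtain an ascending path from $v$, divided into segments $Q_j\subseteq R_j$
that each have an edge. There are at most $2^\ell m^\ell$ such divided paths
with $\ell$ edges. Applying Lemma~\ref{lem:solid} to each segment gives
\[
 \sum_{y>v}W(v,y)\le\sum_{\ell\ge1}2^\ell m^\ell(32m)^{-\ell}<\frac12.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $m=8k$. By Lemmas~\ref{lem:order} and~\ref{lem:sparse-valid}, $G$ has a
$(z,1/2)$-valid ordering with $z=c_0\log m/(32m^2)$.
Theorem~\ref{thm:valid} now yields $\rho(G)\le3/z=O(k^2/\log k)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BR} F. Bencs and G. Regts, Improved bounds on the zeros of the
chromatic polynomial of graphs and claw-free graphs, arXiv:2505.04366.

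\bibitem{BHSW} J. Brown, C. Hickman, A. D. Sokal and D. G. Wagner, On the
chromatic roots of generalized theta graphs, \emph{J. Combin. Theory Ser. B}
83 (2001), 272--297; arXiv:math/0012033.

\bibitem{CSS} S. Caracciolo, A. D. Sokal and A. Sportiello, Grassmann integral
representation for spanning hyperforests, \emph{J. Phys. A} 40 (2007),
13799--13835.

\bibitem{FP} R. Fern\'andez and A. Procacci, Regions without complex zeros for
chromatic polynomials on graphs with bounded degree, \emph{Combin. Probab.
Comput.} 17 (2008), 225--238.

\bibitem{GS} I. M. Gessel and B. E. Sagan, The Tutte polynomial of a graph,
depth-first search, and simplicial complex partitions, \emph{Electron. J.
Combin.} 3(2) (1996), R9.

\bibitem{JS} B. Jackson and A. D. Sokal, Maxmaxflow and counting subgraphs,
\emph{Electron. J. Combin.} 17 (2010), R99.

\bibitem{JPR} M. Jenssen, V. Patel and G. Regts, Improved bounds for the zeros
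of the chromatic polynomial via Whitney's Broken Circuit Theorem, \emph{J.
Combin. Theory Ser. B} 169 (2024), 233--252.

\bibitem{LWZZ} O.-H. S. Lo, C. Wang, H. Zhou and X. Zhu, Truncated degree
DP-colourability of $K_{2,4}$-minor free graphs, arXiv:2312.15962.

\bibitem{RS} G. F. Royle and A. D. Sokal, Linear bound in terms of maxmaxflow
for the chromatic roots of series-parallel graphs, \emph{SIAM J. Discrete
Math.} 29 (2015), 2117--2159.

\bibitem{Sokal} A. D. Sokal, Bounds on the complex zeros of (di)chromatic
polynomials and Potts-model partition functions, \emph{Combin. Probab.
Comput.} 10 (2001), 21--77.

\bibitem{Tarjan} R. Tarjan, Depth-first search and linear graph algorithms,
\emph{SIAM J. Comput.} 1 (1972), 146--160.

\bibitem{Weissauer} D. Wei{\ss}auer, On the block number of graphs, \emph{SIAM
J. Discrete Math.} 33 (2019), 346--357.

\bibitem{Whitney} H. Whitney, A logical expansion in mathematics, \emph{Bull.
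Amer. Math. Soc.} 38 (1932), 572--579.

\bibitem{Zhou} H. Zhou, Degree-truncated DP-colouring of
$\{K_4,K_{2,t}\}$-minor-free graphs, arXiv:2610.36586.

\end{thebibliography}

\end{document}
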